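# Elliptic genus and the central charges of $N=2$ superconformal field theories below $4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if the central charge of a compact unitary $N=(2,2)$ superconformal field theory lies between $3$ and $4$, then it belongs to one of three explicit series or is one of five further numbers. Every number in this list is the central charge of a quasi-homogeneous singularity. The theory is assumed invariant under symmetric spectral flow, but need not be rational. The proof combines special values of the elliptic genus with a sharp bound on the operator product of a chiral primary field with itself.

## Introduction

If the $N=2$ superconformal algebra has a unitary positive energy representation with central charge $0<c<3$, then $c=3-6/m$ for an integer $m\ge3$ [BFK]. For $c\ge3$ representation theory gives no restriction. It is an open problem to decide which of these values belong to an actual theory with discrete spectrum.

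An isolated quasi-homogeneous singularity with weights $w_i$ is expected to define a theory, its Landau–Ginzburg model, with $c=3\sum(1-2w_i)$ (see [Ma], [VW]). The simple singularities give all values below $3$. No classification is available for $3\le c\le6$ (see [BBCH, §3]). The central charge is known to be rational when the holomorphic R-symmetry is compact [BOSW], and theories with $3<c<4$ were studied numerically in [LSWY]. For the parallel question just above $c=1$ without supersymmetry, see [KPV] and [N].

We show that singularities account for all central charges between $3$ and $4$. The standard axioms that we use are stated in §1.

**Main Theorem.** *Let $c$ be the central charge of a compact unitary $N=(2,2)$ superconformal field theory invariant under symmetric spectral flow. If $3<c<4$, then $c$ is one of the numbers*
$$
4-\frac6m\ \ (m\ge7),\qquad 4-\frac4m\ \ (m\ge5),\qquad 4-\frac8{6m-1}\ \ (m\ge2),
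$$
*with $m$ an integer, or one of*
$$
\frac{33}{10},\quad\frac{27}8,\quad\frac{45}{13},\quad\frac{51}{14},\quad\frac{63}{17}.
$$

In §3.3 we give a singularity for every entry. The first series and the values $33/10$ and $51/14$ are realized by tensor products of minimal models. Hence *the central charges greater than $3$ have $4$ as their first accumulation point*. For the other entries, occurrence follows from the expected existence of Landau–Ginzburg fixed points, which we neither prove nor use.

In §1 we encode the values of the elliptic genus at lattice points by finitely many integers $\nu_d$ and find a rule for their signs. In §2 we prove that a scalar chiral primary of charge less than $1/3$ has nonzero square. This controls the chiral primaries of small charge, about which the sign rule says nothing. In §3 we solve the resulting arithmetic problem.

## §1. Elliptic genus at lattice points

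We write $e(x)=e^{2\pi ix}$ and $B_2(x)=x^2-x+\frac16$. We denote by $\{x\}$ the fractional part of $x$ and by $\|x\|$ its distance from $\mathbb Z$. Put
$$
\hat c=c/3=1+2\delta .
$$
The range $3<c<4$ is then $0<\delta<1/6$.

**Definition.** A *theory* means a compact unitary $N=(2,2)$ superconformal field theory invariant under symmetric spectral flow, as in [LVW]. We use the following properties.

**(A) Unitarity and compactness.** The Neveu–Schwarz space $\mathcal H$ is a unitary representation of two supercommuting $N=2$ algebras of central charge $c$, with generators $L_n,J_n,G^\pm_a$ and $\bar L_n,\bar J_n,\bar G^\pm_a$. The operator $e^{-t(L_0+\bar L_0)}$ is of trace class for $t>0$. The vacuum $\Omega$ spans the kernel of the *energy* $L_0+\bar L_0$. The operator $J_0-\bar J_0$ is integral and congruent modulo $2$ to $2(L_0-\bar L_0)$. The parity is $(-1)^F=(-1)^{J_0-\bar J_0}$.

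For $r\in\mathbb Z$ set
$$
\Lambda_r=\tfrac12\{G^+_{r-1/2},G^-_{1/2-r}\}=L_0+(r-\tfrac12)J_0+\tfrac12\hat c\,r(r-1)\ \ge0,\tag{1.1}
$$
and define $\bar\Lambda_r$ in the same way.

**(B) Modularity.** The Ramond partition function obtained by spectral flow,
$$
Z(\tau,z,w)=\operatorname{Tr}_{\mathcal H}(-1)^F e\bigl(\tau\Lambda_0+z(J_0-\tfrac{\hat c}2)-\bar\tau\bar\Lambda_0-w(\bar J_0-\tfrac{\hat c}2)\bigr),
$$
satisfies
$$
Z\Bigl(-\frac1\tau,\frac z\tau,\frac w{\bar\tau}\Bigr)=e\Bigl(\frac{\hat cz^2}{2\tau}-\frac{\hat cw^2}{2\bar\tau}\Bigr)Z(\tau,z,w).
$$
The trace converges for all $z,w\in\mathbb C$, because $L_0\ge J_0^2/2\hat c$ and $\bar L_0\ge\bar J_0^2/2\hat c$.

**(C) Locality.** Vectors of finite energy correspond to fields obeying the superconformal Ward identities. A primary field $\phi$ has an adjoint $\phi^*$ with the same weights and opposite charges. Correlation functions on the sphere are graded symmetric and Möbius covariant. They are computed by convergent sums over intermediate states.

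A *chiral primary* is a vector killed by $\Lambda_0$ and $\bar\Lambda_0$. Let $R^{p,\bar p}$ be the space of those with $(J_0,\bar J_0)=(p,\bar p)$. By (1.1) with $r=\pm1$, we have $0\le p,\bar p\le\hat c$. Applying (B) twice shows that $Z$ is even in $(z,w)$. Since the charges determine the parity, this gives
$$
\dim R^{p,\bar p}=\dim R^{\hat c-p,\,\hat c-\bar p}.\tag{1.2}
$$

The *elliptic genus* is $\chi(\tau,z)=Z(\tau,z,0)$. The odd operator $\bar G^+_{-1/2}$ cancels all contributions with $\bar\Lambda_0>0$. Since $\Lambda_0-\bar\Lambda_0$ is integral, $\chi$ is a power series in $e(\tau)$. By (B) it transforms under $SL_2(\mathbb Z)$ as a Jacobi form of weight $0$ and index $\hat c/2$.

Let $\mathcal H_r=\ker\Lambda_r\cap\ker\bar\Lambda_0$, a finite-dimensional space. On it put
$$
x=J_0+r\hat c-\delta,\qquad \bar x=\bar J_0-\delta .
$$
The inequalities $\Lambda_{r\pm1}\ge0$ and $\bar\Lambda_{\pm1}\ge0$ give
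$$
-\delta\le x,\bar x\le1+\delta .\tag{1.3}
$$
Note that $x-\bar x-2r\delta=J_0-\bar J_0+r$ is integral. For $\gamma\in\mathbb R/\mathbb Z$, let $\mu_r(\gamma)$ be the trace of $(-1)^{x-\bar x-2r\delta}$ on the part of $\mathcal H_r$ where $x-r\delta\equiv\gamma$.

The next statement is a form of the known relation between twisted Witten indices (see [V], [KS]).

**Proposition 1.1.** *There are integers $\nu_d$ $(d\ge1)$, almost all zero, such that for every $r\ge0$*
$$
\mu_r(\gamma)=\sum_{d\mid r,\ d\gamma=0}\nu_d.\tag{1.4}
$$

*Proof.* For integers $r,s$ consider
$$
F(r,s)=(-1)^{r+s+rs}\,e\bigl(\tfrac12\hat c\,r(r\tau+s)\bigr)\,\chi(\tau,r\tau+s).
$$
Apart from the displayed sign, this is the trace on $\ker\bar\Lambda_0$ of
$$
(-1)^Fe\bigl(\tau\Lambda_r+s(J_0+\tfrac12\hat c(r-1))\bigr).
$$
The odd operator $G^+_{r-1/2}$ commutes with $\Lambda_r$ and with $e(sJ_0)$. By (1.1), only $\mathcal H_r$ contributes. Thus
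$$
F(r,s)=\sum_\gamma\mu_r(\gamma)e(s\gamma),
$$
which does not depend on $\tau$. Modularity now gives $F(r,s)=F(s,-r)=F(r,r+s)$. Hence $F(r,s)=F(0,\gcd(r,s))$.

Define $\nu_d$ by $F(0,s)=\sum_{d\mid s}d\nu_d$ for $s\ge1$. For $r\ge0$ and $s\ge1$ we obtain
$$
F(r,s)=\sum_{d\mid r}\nu_d\sum_{d\gamma=0}e(s\gamma).
$$
The sequences $e(s\gamma)$ are linearly independent, so (1.4) holds. In particular $\nu_d=\mu_d(1/d)$ is an integer. By Möbius inversion, $|d\nu_d|$ is at most $\dim\mathcal H_0$ times the number of divisors of $d$. Therefore $\nu_d=0$ for large $d$. $\square$

We also need the charge sum rule of [AYS]. The following proof by Taylor expansion is that of [G, Lemma 1.10], and it works for any real index.

**Lemma 1.2.** *We have* $\operatorname{Tr}_{\mathcal H_0}(-1)^F\bigl(\delta-6B_2(x)\bigr)=0$.

*Proof.* Let $G_2=-\frac1{24}+\sum\sigma_1(n)e(n\tau)$. The coefficient of $z^2$ in $\exp(-4\pi^2\hat c\,G_2z^2)\chi(\tau,z)$ is a holomorphic modular form of weight $2$ for $SL_2(\mathbb Z)$, so it vanishes. Its constant term gives
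$$
\operatorname{Tr}_{\mathcal H_0}(-1)^F\bigl((x-\tfrac12)^2-\tfrac{\hat c}{12}\bigr)=0.\qquad\square
$$

Let $M(n)$ be the maximum of $\|\gamma\|$ over the elements of order $n$ in $\mathbb R/\mathbb Z$. Then $M(2)=1/2$, and for $n\ge3$
$$
M(n)=\frac12-\frac{t_n}{2n}\ge\frac16,\qquad
t_n=\begin{cases}1,&n\text{ odd},\\2,&4\mid n,\\4,&n\equiv2\bmod4.\end{cases}\tag{1.5}
$$
For $l\mid g$ put $C(g,l)=\sum_{l\mid d\mid g}\nu_d$. Thus $C(d,d)=\nu_d$. When $\delta$ is rational, let $n(g)$ be the order of $g\delta$ in $\mathbb R/\mathbb Z$.

The following rule is analogous to the Galois parity rule for rational theories [CG].

**Proposition 1.3.** *Let $\delta>0$ be rational. Then*
$$
\begin{aligned}
C(g,l)>0\ &\Longrightarrow\ \delta\ge M(n(g))-\|1/l\|,\\
C(g,l)<0\ &\Longrightarrow\ \delta\ge M(l)-\|1/n(g)\|.
\end{aligned}
$$

*Proof.* Take $\gamma\in[0,\frac12]$ and put $\beta=\|r\delta\|$. Suppose that $|\gamma-\beta|>\delta$. Then both numbers $\gamma\pm r\delta$ are at distance more than $\delta$ from $\mathbb Z$. By (1.3), every vector counted by $\mu_r(\gamma)$ has $x=\{\gamma+r\delta\}$ and $\bar x=\{\gamma-r\delta\}$. Its sign is
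$$
(-1)^{\lfloor\gamma+r\delta\rfloor+\lfloor\gamma-r\delta\rfloor}
=(-1)^{\lfloor\gamma+\beta\rfloor+\lfloor\gamma-\beta\rfloor}
=\operatorname{sign}(\gamma-\beta).
$$
Consequently $\mu_r(\gamma)>0$ implies $\beta-\gamma\le\delta$, and $\mu_r(\gamma)<0$ implies $\gamma-\beta\le\delta$.

Now take $r=g\ell$, where $\ell$ is a prime greater than every $d$ with $\nu_d\ne0$. By (1.4), $\mu_r(\gamma)=C(g,l)$ for every $\gamma$ of order $l$. By Dirichlet's theorem, $r\delta$ can be made equal to any element of order $n(g)$. Choosing the extreme values of $\gamma$ and $\beta$ proves the claim. $\square$

## §2. Squares of chiral primary fields

### 2.1. A sharp bound for the operator product

We use the radial expansion of [PRER] and the method of contour integral functionals of [M], [MP]. Related numerical bounds appear in [BEMP] and [HRS]. The bound below is attained by exponentials of a free boson.

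**Theorem 2.1.** *Let $0<c\le6$, let $0\ne\phi\in R^{p,\bar p}$, and put $\Delta=(p+\bar p)/2$. For $0<t<1$, the vector $\phi(t)\phi(-t)\Omega$ has a nonzero component of energy at most $4\Delta$.*

*Proof.* **1. Crossing equations.** Normalize $\phi$ to have norm one. For $f,g\in\{\phi,\phi^*\}$ decompose by energy:
$$
f(t)g(-t)\Omega=(2t)^{-2\Delta}\sum_Et^Ev_E(f,g).
$$
Rotation through $\pi$ and locality give $v_E(\phi^*,\phi)=(-1)^{L_0-\bar L_0}v_E(\phi,\phi^*)$.

For real $x_1>x_2>x_3>x_4$ put $x_{ij}=x_i-x_j$, and define $z,\rho\in(0,1)$ by
$$
z=\frac{x_{23}x_{14}}{x_{13}x_{24}}=\frac{4\rho}{(1+\rho)^2}.
$$
Moving the points to $1/t,t,-t,-1/t$, where $t^2=\rho$, gives
$$
\langle f_1(x_1)\cdots f_4(x_4)\rangle=(x_{23}x_{14})^{-2\Delta}\sum_E\rho^E\bigl\langle v_E(f_1^*,f_4^*),v_E(f_2,f_3)\bigr\rangle .
$$
Consider the three series
$$
\begin{aligned}
g_+(z)&=\sum\rho^E\,\|v_E(\phi,\phi^*)\|^2,\\
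g_-(z)&=\sum\rho^E\,\langle v_E(\phi^*,\phi),v_E(\phi,\phi^*)\rangle,\\
g_c(z)&=\sum\rho^E\,\|v_E(\phi,\phi)\|^2 .
\end{aligned}
$$
A cyclic permutation of the four points replaces $z$ by $1-z$. For odd $\phi$, its Koszul sign cancels the sign acquired in passing through infinity. Hence
$$
\begin{aligned}
H(z)&:=(1-z)^{2\Delta}g_+(z)=H(1-z),\\
K(z)&:=(1-z)^{-2\Delta}g_-(z)=z^{2\Delta}(1-z)^{-4\Delta}g_c(1-z).
\end{aligned}\tag{2.1}
$$

**2. Removal of the currents.** For $n>0$, the vector $\phi(t)\phi^*(-t)\Omega$ is an eigenvector of $J_n$ with eigenvalue $p(t^n-(-t)^n)$, and similarly for $\bar J_n$. It is therefore a coherent state over its projection to the common kernel of these operators. We have $[J_n,J_{-n}]=n\hat c$ and
$$
\exp\sum_{n\text{ odd}}\frac{4p^2\rho^n}{n\hat c}=(1-z)^{-p^2/\hat c}.
$$
It follows that $g_\pm=(1-z)^{\mp(p^2+\bar p^2)/\hat c}(u_0\pm u_1)$. Here $u_0$ and $u_1$ are the contributions of the projected vectors with even and odd spin $L_0-\bar L_0$.

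Both $u_0$ and $u_1$ are series in the powers $\rho^E$ with nonnegative coefficients. We have $u_0(0)=1$, and all exponents of $u_1$ are at least $1$. Thus
$$
H=(1-z)^\kappa(u_0+u_1),\qquad K=(1-z)^{-\kappa}(u_0-u_1),\tag{2.2}
$$
where
$$
\kappa=\frac{p(\hat c-p)+\bar p(\hat c-\bar p)}{\hat c},\qquad 0\le\kappa\le\frac{\hat c}2\le1.
$$

The map $\rho\mapsto z$ sends the unit disc onto $\mathbb C\setminus[1,\infty)$. So $H$ and $K$ extend to the upper half-plane, with boundary values away from $0$ and $1$.

As $\rho\to1$ along the reals, (2.1) gives $u_i=O((1-\rho)^{-2\kappa})$ and $g_c=O((1-\rho)^{-4\Delta})$. By positivity, the same bounds hold in the disc with $|\rho|$ in place of $\rho$. For large $z$ with $\operatorname{Re}z\le\frac12$ we have $1-|\rho|\gg|z|^{-1/2}$. Using (2.2) in this half-plane and (2.1) in the other, we obtain
$$
H(z)=O(|z|^2),\qquad K(z)=O(1)\qquad(z\to\infty).\tag{2.3}
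$$

**3. Two estimates of one integral.** Suppose that all exponents of $g_c$ exceed $4\Delta$. The spectrum is discrete, so $K(z)=O(|1-z|^\eta)$ near $1$ for some $\eta>0$. Put
$$
A(z)=\frac{1-3z}{z^2(1-z)}=\frac{(1-z)^2}{z^2}-\frac{3-z}{1-z},
$$
$$
B(z)=\frac1{z^2(1-z)^2}=\frac{1+2z}{z^2}+\frac{3-2z}{(1-z)^2}.
$$
We compare the two numbers
$$
I=\operatorname{Re}\int_{1/2}^{1/2+i\infty}AK\,dz,\qquad
I_0=\int_0^{1/2}\frac{3-z}{1-z}K\,dz+\int_{1/2}^1\frac{(1-z)^2}{z^2}K\,dz .
$$
The bounds (2.3) justify the changes of contour below.

First move the contour onto $[\frac12,\infty)$. For $z>1$ we have $A(z)>0$. By (2.1), the series for $\operatorname{Re}K(z+i0)$ is obtained from that for $K(1/z)$ by multiplying the term of energy $E$ by $\cos\pi(E-4\Delta)$. Hence
$$
I\le\int_{1/2}^1AK\,dz+\int_1^\infty A(z)K(1/z)\,dz=I_0,\tag{2.4}
$$
where we used $z^{-2}A(1/z)=(3-z)/(1-z)$. Equality requires $E-4\Delta\in2\mathbb Z$ for all exponents $E$ of $g_c$.

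Next, $BH$ is real on the line $\operatorname{Re}z=\frac12$. We may therefore replace $AK$ by $\Psi=AK-BH$ in the definition of $I$. By (2.2), near zero $\Psi$ is a real multiple of $1/z$ plus $O(|z|^{\eta-1})$ for some $\eta>0$. A small semicircle around zero thus contributes nothing to the real part in the limit. Moving the contour to the left gives
$$
I=-\,\mathrm{p.v.}\!\int_{-\infty}^{1/2}\operatorname{Re}\Psi(z+i0)\,dz .
$$

On the negative axis put $z=w/(w-1)$ with $0<w<1$. Then $\rho(z+i0)=e^{\pi i}\rho(w)$, and
$$
\Psi(z)\,|dz|=\bigl(k_-(w)u_0(z)-k_+(w)u_1(z)\bigr)\frac{dw}{w^2},
$$
where $k_\pm=(1+2w)(1-w)^\kappa\pm(1-w)^{2-\kappa}$. Both $k_\pm$ are positive, because $\kappa\le1$. Also
$$
\operatorname{Re}u_0(z+i0)\le u_0(w),\qquad-\operatorname{Re}u_1(z+i0)\le u_1(w).
$$
Therefore
$$
I\ge-\lim_{\epsilon\to0}\left(\int_\epsilon^{1/2}(AK-BH)\,dw+\int_\epsilon^1\frac{(1+2w)H-(1-w)^2K}{w^2}\,dw\right)=I_0.\tag{2.5}
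$$
For the last equality, the terms with $H$ cancel by $H(w)=H(1-w)$ and the decomposition of $B$. The terms with $K$ give $I_0$ by the decomposition of $A$. Equality in (2.5) requires all exponents of $u_0$ and $u_1$ to be integers.

**4. Conclusion.** Both (2.4) and (2.5) must be equalities. Then (2.2) shows that $K$ is holomorphic on $\mathbb C\setminus[1,\infty)$, and (2.1) shows that it is holomorphic on $\mathbb C\setminus(-\infty,0]$. By (2.3) and reflection in the real axis, $K$ is a bounded entire function. This contradicts $K(0)=1$ and $K(1)=0$. $\square$

### 2.2. The chiral ring

From now on $0<\delta<1/6$. The nonsingular operator product makes $R=\bigoplus_pR^{p,p}$ a commutative associative algebra graded by charge [LVW], with $R^{0,0}=\mathbb C$. Put $a(p)=\dim R^{p,p}$.

**Proposition 2.2.**

1. *If $0\ne\phi\in R^{p,p}$ and $p<1/3$, then $\phi^2\ne0$.*
2. *If $p\ne\delta$, then $R^{p,p+1}=R^{p+1,p}=0$.*

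*Proof.* We first recall a selection rule (cf. [LSWY, §2.2]). For $\phi\in R^{p,\bar p}$, let $v\ne0$ be a component of $\phi(t)\phi(-t)\Omega$ with weights $(\lambda,\bar\lambda)$. Then $\lambda-\bar\lambda\in\mathbb Z$ and $G^+_{-1/2}v=0$. Hence
$$
\|G^-_{1/2}v\|^2=2(\lambda-p)\|v\|^2 .
$$
If $G^-_{1/2}v\ne0$, apply $\Lambda_1\ge0$ to it. We find that $\lambda=p$ or $\lambda\ge1-p$. The same holds for $\bar\lambda$ and $\bar p$.

For statement 1, every component with $(\lambda,\bar\lambda)\ne(p,p)$ has energy at least $\min(2p+1,\,2-2p)>4p$. By Theorem 2.1, the component of weights $(p,p)$ is nonzero. This component is $\phi^2$.

For statement 2, let $0\ne\phi\in R^{p,p+1}$ with $p>\delta$. Then $p\le2\delta$ and $4\Delta=4p+2$. The inequality $\bar\Lambda_{-1}\ge0$ gives
$$
\bar\lambda\ge3p+2-2\delta>p+2.
$$
If $\lambda=p$, then $\bar\lambda\ge p+3$, and the energy is at least $2p+3$. Otherwise it is at least $2p+3-2\delta$. Both numbers exceed $4p+2$, since $2p+2\delta\le6\delta<1$. This contradicts Theorem 2.1. The same argument applies to $R^{p+1,p}$, and the case $p<\delta$ follows from (1.2). $\square$

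Repeated squaring gives, for $0\ne\phi\in R^{p,p}$,
$$
\phi^k\ne0\qquad\text{whenever } kp\le2\delta.\tag{2.6}
$$

For a finitely supported function $f$ on $\mathbb R/\mathbb Z$ put
$$
\mathcal L(f)=\sum_\gamma f(\gamma)\bigl(\delta-6B_2(\{\gamma\})\bigr)-12\sum_{0<u\le\delta}u\,f(u).
$$

**Corollary 2.3.** *The number $\delta$ is rational, $\nu_1\le-1$, and $\mu_0(\gamma)\ge0$ for $\gamma\ne0$. Moreover*
$$
\mu_0(u)=a(\delta-u)+a(\delta+u)\qquad(0<u\le\delta),\tag{2.7}
$$
$$
\mathcal L(\mu_0)=12\sum_{0\le p\le2\delta}(\delta-p)\,a(p).\tag{2.8}
$$

*Proof.* Since $\hat c<2$, Proposition 2.2 shows that the odd vectors of $\mathcal H_0$ have $x\in\{0,1\}$. This gives the positivity of $\mu_0$. Together with (1.2) it also gives (2.7). In particular $\mu_0(\delta)\ge a(0)=1$, so $\delta$ is rational by (1.4).

The number $\nu_1=\mu_1(0)$ is the trace of $-(-1)^F$ on the part of $\mathcal H_1$ with $J_0\in\{0,-1\}$ and $\bar J_0\in\{0,1\}$. This part contains $\Omega$. An odd vector in it would lie in $R^{0,1}$ or be adjoint to a vector of $R^{1,0}$. Both spaces are zero, so $\nu_1\le-1$.

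For $0<u\le\delta$, each of the values $x=-u$ and $x=1+u$ occurs $a(\delta-u)$ times in $\mathcal H_0$. At these values $B_2(x)-B_2(\{x\})=2u$. Thus Lemma 1.2 reads
$$
\sum_\gamma\mu_0(\gamma)\bigl(\delta-6B_2(\{\gamma\})\bigr)=24\sum_{0<u\le\delta}u\,a(\delta-u).
$$
Subtracting $12\sum u\,\mu_0(u)$ and using (2.7) gives (2.8). $\square$

The next lemma bounds the right side of (2.8). It is an analogue for algebras of a familiar inequality for sets of integers closed under addition up to a bound. We use the linear version of Dyson's $e$-transform (cf. [HLX]).

**Lemma 2.4.** *If $0<T\le2\delta$, then $\sum_{0<p<T}(p-T/2)\,a(p)\ge0$.*

*Proof.* Let $R_{<T}$ be the part of $R$ of degree less than $T$. Choose a homogeneous basis $1,\phi_1,\dots,\phi_n$ of it, with degrees $0<p_1\le\dots\le p_n$. It suffices to prove that $p_i+p_{n+1-i}\ge T$ whenever $i\le n+1-i$.

Suppose this fails. Let $U$ be spanned by $1,\phi_1,\dots,\phi_{n+1-i}$, and let $V$ be spanned by $1,\phi_1,\dots,\phi_i$. Then
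$$
1\in U\cap V,\qquad UV\subset R_{<T},\qquad\dim U+\dim V=n+3.
$$
If $uV\not\subset U$ for some $u\in U$, replace $(U,V)$ by
$$
\bigl(U+uV,\ \{v\in V: uv\in U\}\bigr).
$$
This preserves all three properties and decreases $\dim V$. Eventually $UV\subset U$.

Since $U\subset R_{<T}$, we have $\dim U\le n+1$ and hence $\dim V\ge2$. So $V$ contains an element $v\ne0$ without constant term, and all powers of $v$ lie in $R_{<T}$. The lowest homogeneous component $\phi$ of $v$ has degree $p<T/2$, and it satisfies $\phi^k=0$ whenever $kp\ge T$.

Let $k$ be the least power of $2$ with $kp\ge T$. Then $kp/2<T<1/3$, so Proposition 2.2 gives $\phi^k\ne0$. This is a contradiction. $\square$

## §3. Central charges between $3$ and $4$

Put $\varepsilon=4-c=1-6\delta$, and let $j$ be its numerator in lowest terms. The Main Theorem is equivalent to the assertion that either $j\in\{1,2,3,4,6\}$ or
$$
\varepsilon\in\Bigl\{\frac58,\ \frac5{14},\ \frac5{17},\ \frac7{10},\ \frac7{13}\Bigr\}\cup\Bigl\{\frac8m: m\equiv5\bmod6\Bigr\}.
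$$
Call $d$ *exceptional* if $\nu_d\ne0$, $d\ge3$ and $n(d)\ge3$.

### 3.1. Theories with an exceptional $d$

**Proposition 3.1.** *If an exceptional $d$ exists, then $j\in\{1,2,3,4,6\}$ or $\varepsilon\in\{\frac58,\frac7{10},\frac5{14}\}$.*

*Proof.* Put $(a,b)=(d,n(d))$ if $\nu_d>0$, and $(a,b)=(n(d),d)$ if $\nu_d<0$. Then $l=ab\delta$ is an integer and $\varepsilon=(ab-6l)/ab$. Hence
$$
j\le ab\,\varepsilon/\gcd(ab,6).\tag{3.1}
$$
Proposition 1.3 gives $\delta\ge M(b)-1/a$. By (1.5), this is equivalent to
$$
ab\,\varepsilon\le G(a,b):=9t_b-(a-3)(2b-3t_b).\tag{3.2}
$$

**Case 1: $b$ is odd.** We have $G(a,b)\le9$. If $3\nmid ab$, then $a\ge4$ and $b\ge5$, so $G(a,b)\le2$. Thus
$$
G(a,b)\le3\gcd(ab,3)\qquad(a,b\ge3,\ b\text{ odd}).\tag{3.3}
$$
It follows that $j\le3$.

**Case 2: $4\mid b$.** Here $G(a,b)=18-2(a-3)(b-3)$. If $3\mid ab$, then $j\le3$. Otherwise $j\le9-(a-3)(b-3)$, so $j\ge5$ forces $b=4$ and $a\in\{4,5,7\}$. In that case
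$$
\varepsilon=\frac{2a-3l}{2a},\qquad 5\le2a-3l\le12-a.
$$
The solutions are $\frac58$, $\frac7{10}$ and $\frac5{14}$.

**Case 3: $b=2b'$ with $b'\ge3$ odd.** Let $h$ be the denominator of $\delta$. We claim that one of the following holds:

- (i) $\delta\ge M(b')-1/a$;
- (ii) $a$ is odd and $\delta\ge M(a)-1/b'$;
- (iii) $h$ is even and $\delta\ge M(2a)-1/b'$.

Suppose first that $\nu_d>0$. Then $d=a$, $n(2a)=b'$, and $h$ is even. Either $C(2a,a)=\nu_a+\nu_{2a}>0$, or $\nu_{2a}<0$. Proposition 1.3 gives (i) or (iii), respectively.

Suppose next that $\nu_d<0$. Then $d=2b'$ and $n(2b')=a$. Either $C(2b',b')<0$, which gives (i), or $\nu_{b'}>0$. In the second event, $n(b')=a$ is odd if $h$ is odd, and $n(b')=2a$ if $h$ is even. This gives (ii) or (iii), and proves the claim.

Inequality (3.1) now reads $j\le ab'\varepsilon/\gcd(ab',3)$. In cases (i) and (ii), $ab'\varepsilon$ is bounded by $G(a,b')$ or $G(b',a)$, so $j\le3$ by (3.3). In case (iii),
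$$
ab'\varepsilon\le\tfrac12G(b',2a).
$$
If $a$ is even, the right side is $9-(b'-3)(2a-3)$. Its positivity forces $b'=3$, and then $j\le3$.

If $a$ is odd, then $\delta=l/(2ab')$ with $h$ even shows that $l$ is odd. Therefore $ab'\varepsilon=ab'-3l$ is even while $ab'$ is odd, so $j$ is even. The bound is now
$$
ab'\varepsilon\le18-2(a-3)(b'-3).
$$
If $3\mid ab'$, this gives $j\le6$. If $a=b'=5$, then $25\varepsilon\in\{4,10\}$, so $j\in\{2,4\}$. In all remaining cases $j\le2$. $\square$

### 3.2. Theories with no exceptional $d$

**Lemma 3.2.** *Let $f$ be a finitely supported even function on $\mathbb R/\mathbb Z$ with period $1/m$, and suppose that $N=m\delta\in\frac12\mathbb Z$. Put $k=m-6N$ and $w(t)=f(\delta-t/m)$. Then $w$ is even, has period $1$, and*
$$
m\mathcal L(f)=\sum_{0\le t<1}w(t)\bigl(kN-6B_2(t)\bigr)-6Nw(0).
$$

*Proof.* The first assertions follow from $2\delta\in\frac1m\mathbb Z$. For $0\le t<1$, let $f_t$ be the indicator function of $\delta-t/m+\frac1m\mathbb Z$. The distribution relation for $B_2$ and the identity $B_2(y+1)-B_2(y)=2y$ give
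$$
m\sum_\gamma f_t(\gamma)B_2(\{\gamma\})=B_2(\{N-t\}),
$$
$$
2m\sum_{0<u\le\delta}uf_t(u)=B_2(N+1-t)-B_2(\{N-t\}).
$$
Hence
$$
m\mathcal L(f_t)=mN-6B_2(N+1-t)=kN-6B_2(t)-6N(1-2t).
$$
Multiply by $w(t)$ and sum. By evenness, $\sum w(t)(1-2t)=w(0)$. $\square$

**Proposition 3.3.** *If there is no exceptional $d$ and $j\ge5$, then $\varepsilon\in\{\frac58,\frac7{13},\frac5{17}\}$ or $\varepsilon=8/m$ with $m\equiv5\bmod6$.*

*Proof.* **1. An identity with nonnegative terms.** Let $m$ be the order of $2\delta$ in $\mathbb R/\mathbb Z$. Put $N=m\delta\ge\frac12$ and $k=m-6N=m\varepsilon$. The integer $k$ is a multiple of $j$, so $k\ge5$ and $m\ge8$.

Every $d$ with $\nu_d\ne0$ is $1$, $2$ or a multiple of $m$. Thus
$$
\mu_0=\nu_1\mathbf 1_{\{0\}}+\nu_2\mathbf 1_{\{0,1/2\}}+f,
$$
where $f$ is integral, even and $1/m$-periodic. By Corollary 2.3, $f\ge0$ away from $\{0,\frac12\}$. By periodicity, $f\ge0$ everywhere.

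Proposition 1.3 excludes $C(2,2)<0$, since $\frac12-\frac1m>\delta$. It also excludes $C(2,1)>0$, since $M(m)>\delta$. Put $\nu'=-\nu_1-\nu_2$. We obtain $\nu',\nu_2\ge0$ and $\nu'+\nu_2=-\nu_1\ge1$. The first two terms of $\mu_0$ contribute to $m\mathcal L(\mu_0)$ the amount
$$
Q=\nu'(5N+k)+\nu_2\bigl(4N+\tfrac k2\bigr)\ \ge\ 4N+\tfrac52 .
$$

Put
$$
S=m\sum_{0<p<2\delta}(p-\delta)a(p).
$$
Lemma 2.4 gives $S\ge0$, and (2.7) gives $w(0)=1+a(2\delta)$. By Lemma 3.2, identity (2.8) becomes
$$
Q+\sum_{0\le t<1}w(t)\bigl(kN-6B_2(t)\bigr)+6Nw(0)+12S=24N.\tag{3.4}
$$
Here $kN-6B_2(t)\ge5N-1>0$, and the first inequality is strict for $t\ne0$.

**2. Determination of $f$.** If $w(0)\ge2$, the left side of (3.4) is at least $26N+\frac12$. Hence $w(0)=1$ and $a(2\delta)=0$.

If $\sum_{t\ne0}w(t)\ge2$, the left side is greater than $25N-\frac12\ge24N$. Since $w$ is even, the only other possible nonzero value is $w(\frac12)=1$. If it occurs, we double $m$, $N$ and $k$. Lemma 3.2 and identity (3.4) remain valid for the new values.

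In either case, $f$ is now the indicator function of $\delta+\frac1m\mathbb Z$, and (3.4) reads
$$
Q+12S=(18-k)N+1.\tag{3.5}
$$

Let $X=\{i\in(0,2N): a(i/m)\ne0\}$. Since $a(2\delta)=0$, (2.6) shows that $2N$ is not an integral multiple of any element of $X$. In particular $N\notin X$ and $1\notin X$.

By (2.7), the set $X$ consists of exactly one element from each pair $\{i,2N-i\}$ with $i$ an integer and $0<i<N$. Each element has multiplicity one. Thus
$$
|X|=\lceil N\rceil-1\le N-\tfrac12,\qquad S=\sum_{i\in X}(i-N).
$$

**3. Determination of $X$.** Suppose that $N>2$ and $2\notin X$. Then $2N-1$ and $2N-2$ lie in $X$. By Lemma 2.4 with $T=(2N-2)/m$, the other elements of $X$ have sum at least $(|X|-2)(N-1)$. Therefore
$$
S\ge(N-1)+(N-2)-(|X|-2)\ge N-\tfrac12 .
$$
Now (3.5) gives $16N-\frac72\le13N+1$, which is false for $N>2$.

Hence $2\in X$ whenever $N>2$. Then $2N$ is odd. By (2.6) and a count of elements,
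$$
X=\{2,4,\dots,2N-1\}.\tag{3.6}
$$
This also holds for $N=\frac32$, and for $N=\frac12$, where $X$ is empty. The only other cases are $N=1$ with $X=\emptyset$, and $N=2$ with $X=\{3\}$.

**4. Solution of (3.5).** In case (3.6) we have $S=\frac N2-\frac14$, so
$$
Q=(12-k)N+4\le7N+4.
$$
This forces $\nu'+\nu_2=1$.

- If $\nu_2=1$, then $(8-k)(N+\frac12)=0$. Thus $k=8$ and $m=6N+8\equiv5\bmod6$.
- If $\nu'=1$, then $k=7-3/(N+1)$. Since $2N$ is odd, this is an integer only for $N=\frac12$. We obtain $\varepsilon=\frac58$.

For $N=1$ the equation is
$$
\nu'(5+k)+\nu_2(4+\tfrac k2)=19-k.
$$
Its solutions with integral $k\ge5$ and $\nu'+\nu_2\ge1$ are $(\nu',\nu_2,k)=(1,0,7)$ and $(0,1,10)$. They give $\varepsilon=\frac7{13}$ and $\varepsilon=\frac58$.

For $N=2$ we have $S=1$, and the equation is
$$
\nu'(10+k)+\nu_2(8+\tfrac k2)=25-2k.
$$
Its only such solution is $(1,0,5)$, which gives $\varepsilon=\frac5{17}$. $\square$

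Propositions 3.1 and 3.3 prove the Main Theorem.

### 3.3. Singularities with these central charges

The following table gives an isolated quasi-homogeneous singularity for each value in the Main Theorem.

| Polynomial | Weights $w_i$ | $c=3\sum(1-2w_i)$ |
|---|---|---|
| $x^3+y^m$ | $(m,3)/3m$ | $4-6/m$ |
| $x^3+xy^m$ | $(m,2)/3m$ | $4-4/m$ |
| $x^3y+xy^{2m}$ | $(2m-1,2)/(6m-1)$ | $4-8/(6m-1)$ |
| $x^4+y^5$ | $(5,4)/20$ | $33/10$ |
| $x^4+xy^4$ | $(4,3)/16$ | $27/8$ |
| $x^2y+y^2z+z^3x$ | $(4,5,3)/13$ | $45/13$ |
| $x^4+y^7$ | $(7,4)/28$ | $51/14$ |
| $x^2y+y^2z+z^4x$ | $(5,7,3)/17$ | $63/17$ |

A polynomial $x^a+y^b$ corresponds to the tensor product of the minimal models with central charges $3-6/a$ and $3-6/b$. The first row therefore gives actual theories whose central charges tend to $4$. By the Main Theorem, only finitely many central charges lie in $(3,4-\eta)$ for each $\eta>0$. This proves the statement about the first accumulation point made in the Introduction.
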